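\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\hF}{\widehat F}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
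\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}

\title[Moduli of sheaves on Kodaira surfaces]{Betti numbers of moduli spaces of sheaves on Kodaira surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Betti numbers of Toma's compact holomorphic symplectic moduli spaces of sheaves on a primary Kodaira surface when the rank and first Chern class are coprime, as they always are in prime rank. In rank $r$ and dimension $2n$, they equal those of the Douady space of $n$ points if and only if $\gcd(r,n)=1$. In particular, in every even dimension at least four, some of these manifolds are not deformation equivalent to Douady spaces.
\end{abstract}

\maketitle

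\section{Introduction}
Let $\pi:S\to E$ be a primary Kodaira surface, that is, a topologically nontrivial holomorphic principal bundle over an elliptic curve $E$ whose structure group is an elliptic curve $F$. Fix a rank $r\ge1$, a determinant $\delta\in\Pic(S)$ and a second Chern class $c_2$. We call these invariants \emph{stably irreducible} if there are torsion-free sheaves with these invariants and none of them has a subsheaf of rank strictly between $0$ and $r$. All such sheaves are then stable, and their moduli space $M$ is a compact holomorphic symplectic manifold of dimension
$$2n:=2rc_2-(r-1)c_1(\delta)^2 .$$
These manifolds were introduced by Toma \cite{Toma}; their compactness in every rank also follows from Proposition \ref{prop: twist} below. For $r=1$ we recover the Douady space $S^{[n]}$. Few compact non-K\"ahler holomorphic symplectic manifolds are known, and it has been an open question whether higher rank gives deformation types other than those of Douady spaces. We answer it by computing Betti numbers. Throughout, $n\ge 2$.

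Write $P(-,t)$ for the Poincar\'e polynomial. For a partition $\lambda=(1^{a_1}2^{a_2}\cdots)$ of $n$, let $\gcd(\lambda)$ be the greatest common divisor of its parts, and put
$$P_\lambda(t):=t^{2(n-\sum a_i)}\prod_i P(\Sym^{a_i}S,t).$$
These polynomials do not depend on $S$, since by Macdonald's formula
$$\sum_{a\ge0}P(\Sym^aS,t)z^a=\frac{(1+tz)^3(1+t^3z)^3}{(1-z)(1-t^2z)^4(1-t^4z)} .$$
We say that $r$ and $\delta$ are \emph{coprime} if no prime factor of $r$ divides $c_1(\delta)$ in $H^2(S,\ZZ)/\mathrm{torsion}$.

\begin{theorem}\label{thm: intro}
Suppose that $(r,\delta,c_2)$ is stably irreducible and that $r$ and $\delta$ are coprime. Then
$$P(M,t)=\sum_{\lambda\vdash n}\gcd\bigl(r,\gcd(\lambda)\bigr)^2\,P_\lambda(t).$$
\end{theorem}

Coprimality is automatic when $r$ is prime or $r\le n+3$ (Remark \ref{rmk: coprime}), so the theorem includes all of Toma's spaces of rank at most five. Comparing with the case $r=1$ gives the following.

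\begin{corollary}\label{cor: intro}
Under the same hypotheses:
\begin{enumerate}
\item If $\gcd(r,n)=1$, then $M$ has the Betti numbers of $S^{[n]}$.
\item If $\gcd(r,n)>1$ has least prime factor $\ell$, then $b_i(M)=b_i(S^{[n]})+\ell^2-1$ for $i=2(n-n/\ell)$. Hence $M$ is neither deformation equivalent nor homotopy equivalent to the Douady space of points of any primary Kodaira surface.
\item Every pair $(r,n)$ occurs for some $S$. The number of different Poincar\'e polynomials obtained in dimension $2n$ is the number of divisors of $n$.
\end{enumerate}
\end{corollary}

For example, the fourfolds of rank two have Betti numbers $1,3,11,27,36,27,11,3,1$, while those of $S^{[2]}$ are $1,3,8,18,24,18,8,3,1$. We do not treat the non-coprime case, and we do not decide whether $M$ is a deformation of a Douady space when $\gcd(r,n)=1$.

The closest earlier results concern rank two. Aprodu, Moraru and Toma \cite{AMT} proved that the two-dimensional moduli spaces are again primary Kodaira surfaces. Boulter \cite{Boulter} studied a Lagrangian fibration on $M$ in higher dimension and showed that $M$ is neither K\"ahler nor simply connected. This excludes most known deformation types, but not the Douady spaces. To our knowledge, the Poincar\'e polynomial of $M$ was not known for any $r,n\ge2$.

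Our proof reduces the problem to the following known computation in rank one.

\begin{fact}\label{fact: Douady}
A connected unramified Galois cover of $S^{[n]}$ with finite abelian group $D$ has Poincar\'e polynomial $\sum_{\lambda\vdash n}|D/\gcd(\lambda)D|\,P_\lambda(t)$.
\end{fact}

Indeed, $\pi_1(S^{[n]})=\pi_1(\Sym^nS)=H_1(S,\ZZ)$, so the characters of $D$ give distinct rank one local systems $L$ on $S$. The decomposition theorem for $S^{[n]}\to\Sym^nS$, which holds for every complex surface \cite{dCM}, identifies the summand of the cohomology of the cover that corresponds to $L$ with
$$\bigoplus_{\lambda\vdash n}\Bigl(\bigotimes_i\Sym^{a_i}H^*(S,L^{\otimes i})\Bigr)\bigl[-2\bigl(n-{\textstyle\sum} a_i\bigr)\bigr];$$
compare \cite{NW}. By the Leray spectral sequence of $\pi$, a nontrivial rank one local system on $S$ has no cohomology. So $\lambda$ contributes exactly when $L^{\otimes\gcd(\lambda)}$ is trivial.

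To reach rank one, we use the spectral description of sheaves on non-K\"ahler elliptic surfaces \cite{BM}. It exhibits $M$ as a twist of a projective Lagrangian fibration attached to a polarized abelian surface; see \cite{AR,Abasheva} for such twists in general. The untwisted fibration can be deformed, as in \cite{Debarre}, until it becomes a cover of a Hilbert scheme. There is no reason for this deformation to carry our twist to one that comes from a Douady space. We show instead that the Betti numbers are Zariski semicontinuous in the class of the twist, and that monodromy and finite covers move each of the two classes into a set whose Zariski closure contains the other. This is done in \S\ref{sec: twists}.

The fibers of the Lagrangian fibration are compactified Prym varieties, and some of the Prym varieties are disconnected. For $\SL_n$-Higgs bundles, the same feature accounts for the endoscopic part of the cohomology \cite{HP,MS}, and the torsors of components are studied in families in \cite[\S2.2]{Larsen}. Here we must show that the twist does not permute the components, and this is the only place where coprimality is used. We prove it in \S\ref{sec: spectral} and then deduce Theorem \ref{thm: intro}.

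\section{Twisting the Beauville--Mukai system}\label{sec: twists}
In this section we define twists of a Lagrangian fibration over the moduli space of $(1,n)$-polarized abelian surfaces, and we show that those of a certain kind all have the same Betti numbers.

\subsection{Set-up and notation}\label{subsec: setup}
Let $(J,\beta)$ be an abelian surface with a primitive polarization of square $2n$. Put $\Lambda:=H_1(J,\ZZ)$ and $\Lambda^\vee:=H^1(J,\ZZ)=H_1(\hJ,\ZZ)$. We regard $\beta$ also as an alternating form on $\Lambda$, and write $\phi_\beta:J\to\hJ$ for the associated isogeny. We use the same letter for a homomorphism of tori and for the maps it induces on lattices and Lie algebras.

Let $Y$ be the moduli space of one-dimensional sheaves $G$ on $J$, with Fitting support of class $\beta$ and $\chi(G)=1$, whose proper subsheaves all have $\chi\le0$. As $\chi(G)=1$, this is stability for any polarization. We recall the following from \cite{Mukai} and \cite[\S4]{Yoshioka}, suppressing signs that play no role.
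\begin{itemize}
\item $Y$ is smooth and projective, and it varies in a smooth family with $(J,\beta)$.
\item The determinants of $G$ and of its Fourier--Mukai transform define, after a choice of origin, a map $\alb=(\alb_1,\alb_2):Y\to\hJ\times J$ with connected fibers.
\item The group $J\times\hJ$ acts on $Y$ by translation and tensor product. The map $\alb$ is equivariant for the isogeny $v(x,y)=(\phi_\beta x,\,x+sy)$, where $s:\hJ\to J$ satisfies $\phi_\beta s=\pm n$.
\end{itemize}
Let $X$ be a fiber of $\alb$. Taking supports maps $X$ to a linear system $\PP\cong\PP^{n-1}$, with universal curve $\mc C_\PP$. The group $\Gamma:=\ker v$ acts on $X$, and
\begin{equation}\label{eq: Gamma}
\Gamma\cong(\Lambda^\vee\oplus\Lambda)/v(\Lambda\oplus\Lambda^\vee)\xrightarrow{\ \sim\ }\Lambda^\vee/n\Lambda^\vee,\qquad (u,w)\mapsto u-\phi_\beta w .
\end{equation}
The subgroup $K:=\ker s$ is the image of $0\oplus\Lambda$. It has order $n^2$ and acts trivially on $\PP$.

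Fix a homomorphism $\gamma:\ZZ^2\oplus\ZZ^2\to\Gamma$ with $\gamma(0\oplus\ZZ^2)\subset K$. Let $z\in\ZZ^4$ act on $X\times\RR^4$ by $(G,\tau)\mapsto(\gamma(z)^{-1}G,\tau+z)$, and define
$$Z=Z(\gamma):=(X\times\RR^4)/\ZZ^4,\qquad B:=(\PP\times\RR^2)/\ZZ^2,\qquad \mc C:=(\mc C_\PP\times\RR^2)/\ZZ^2 .$$
The last two quotients use the first factor $\ZZ^2$. The compact real analytic manifolds $Z$ and $B$ are connected, and there are natural maps $Z\to B$ and $p:\mc C\to B$.

For a curve $C$ of class $\beta$, the map $s$ extends from $H^1(J,\OO_J)$ to the linear map $s:H^1(C,\OO_C)\to\Lie J$ dual to $H^0(J,\Omega^1_J)\to H^0(C,\omega_C)$. On $H^1(C,\ZZ)$ it is the Gysin map to $\Lambda$ defined by the cycle $[C]$. For $u\in H^1(C,\OO_C)$, the line bundle $\exp u$ has degree zero on each component of $C$. Tensoring with it preserves stability, and
$$\alb_2(G\otimes\exp u)=\alb_2(G)+s(u)$$
for $G\in Y$ with support $C$. These properties of $s$ are classical for smooth $C$, and follow in general by continuity in the universal family. We now make three definitions.
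\begin{itemize}
\item Let $\g$ be the real vector bundle on $B$ with fiber $\ker\bigl(s|_{H^1(C,\OO_C)}\bigr)\oplus\RR^2$. It acts on $Z$ over $B$ by
$$(u,y)\cdot(G,\tau)=(G\otimes\exp u,\ \tau+(0,y)).$$
\item Let $\mc H$ be the sheaf of sections $(u,y)$ of $\g$ such that $y\in\ZZ^2$ and $u+\tilde\gamma(y)\in R^1p_*\ZZ$. Here $\tilde\gamma(y)\in H^1(J,\QQ)$ is any lift of $\gamma(0,y)\in\hJ$. Sections of $\mc H$ act trivially on $Z$, and
\begin{equation}\label{eq: splitting}
\mc H\otimes\CC=\mc V\oplus\CC^2,\qquad R^1p_*\CC=\mc V\oplus H^1(J,\CC),
\end{equation}
where $\mc V:=\ker(s:R^1p_*\CC\to\Lambda_\CC)$.
\item Let $\mc G$ be the quotient by $\mc H$ of the sheaf of continuous sections of $\g$. The latter sheaf is fine, so $H^1(B,\mc G)=H^2(B,\mc H)$. For $\xi\in H^2(B,\mc H)$, let $Z_\xi$ be the compact topological manifold obtained by regluing $Z\to B$ along a cocycle representing $\xi$.
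\end{itemize}
A section of $\mc G$ lifts locally to $\g$, so its action is locally homotopic over $B$ to the identity. It therefore acts trivially on the cohomology sheaves of $Z\to B$. In particular $Z_\xi$ is connected.

All of this can be done in families. Let $\Delta\subset\Sp(\Lambda,\beta)$ be a sufficiently deep congruence subgroup, and let $\mc A$ be the quotient of the Siegel upper half space by $\Delta$. Over the smooth connected variety $\mc A$ there is a universal polarized abelian surface, the group $\Gamma$ is constant, and symmetric line bundles provide an origin for $\alb$. For fixed $\gamma$ we obtain a smooth fiber bundle over $\mc A$ with fibers $Z$, and relative versions of $B$, $\g$ and $\mc H$.

\begin{lemma}\label{lem: deform}
A class $\xi\in H^2(B,\mc H)$ at a point of $\mc A$ extends over a connected neighborhood of that point. The twists $Z_\xi$ at all points of this neighborhood are homeomorphic.
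\end{lemma}

\begin{proof}
The class extends by proper base change. Twisting the family by the extension gives a space that is proper over the neighborhood and locally homeomorphic over it to the untwisted family. This is a proper topological submersion with manifold fibers, hence a fiber bundle \cite[\S6]{Siebenmann}.
\end{proof}

\subsection{Semicontinuity}
We now fix $J$ and $\gamma$ and let $\xi$ vary in the finitely generated group $H^2(B,\mc H)$. Write $\xi_\CC$ for its image in $H^2(B,\mc H)\otimes\CC$.

\begin{prop}\label{prop: semicontinuity}
Let $\Sigma\subset H^2(B,\mc H)$ be a subset such that $b_j(Z_\xi)\ge b$ for all $\xi\in\Sigma$. If $\xi'\in H^2(B,\mc H)$ and $\xi'_\CC$ lies in the Zariski closure of $\{\xi_\CC:\xi\in\Sigma\}$, then $b_j(Z_{\xi'})\ge b$.
\end{prop}

\begin{proof}
Choose a surjection $\ZZ^k\to H^2(B,\mc H)$, and write $Z_x$ for the twist defined by $x\in\ZZ^k$. Represent the basis vectors by cocycles on one finite ordered cover $\{U_i\}_{i\in I}$ of $B$ by subanalytic open sets. This gives cocycles $g_{ii'}^x\in\mc G(U_i\cap U_{i'})$ that are additive in $x$.

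For nonempty $\sigma\subset I$, let $Z^\sigma\subset Z$ be the preimage of $\bigcap_{i\in\sigma}U_i$, and put
$$A_\sigma:=\Bigl\{\sum_{i\in\sigma}x_i\otimes[i]\ :\ x_i\in\ZZ^k,\ \sum x_i=0\Bigr\}.$$
By the cocycle condition, $A_\sigma$ acts on $Z^\sigma$ so that $x\otimes([i]-[i'])$ acts by $g^x_{ii'}$. These actions are compatible with the inclusions $A_\sigma\subset A_{\sigma'}$ for $\sigma\subset\sigma'$. By the Leray spectral sequence, $A_\sigma$ acts unipotently on the finite-dimensional space $H^*(Z^\sigma,\CC)$.

Identify the part of $Z_x$ over $\bigcap_{i\in\sigma}U_i$ with $Z^\sigma$ using the chart $\min\sigma$. Then $H^*(Z_x,\CC)$ is computed by the Mayer--Vietoris double complex $\bigoplus_\sigma C^*(Z^\sigma,\CC)$ of singular cochains. In it, the map for $\sigma\subset\sigma'$ is restriction followed by the action of
\begin{equation}\label{eq: face}
x\otimes([\min\sigma]-[\min\sigma'])\in A_{\sigma'} .
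\end{equation}

We interpolate these complexes over $R:=\CC[x_1,\dots,x_k]$. Let $R_\sigma$ be the completion of the group ring $R[A_\sigma]$ along its augmentation ideal. It is flat over $R[A_\sigma]$. Hence
$$C_\sigma:=R_\sigma\otimes_{R[A_\sigma]}\bigl(R\otimes_\CC C^*(Z^\sigma,\CC)\bigr)$$
is a complex of flat $R$-modules, and unipotence gives $H^*(C_\sigma)=R\otimes_\CC H^*(Z^\sigma,\CC)$. Written multiplicatively, \eqref{eq: face} has the form $a_1^{x_1}\cdots a_k^{x_k}$ for fixed $a_1,\dots,a_k\in A_{\sigma'}$. The binomial series makes this expression an element of $R_{\sigma'}$. These elements satisfy the same cocycle identities, so they turn $\bigoplus_\sigma C_\sigma$ into a double complex. Its total complex $C$ has bounded and finitely generated cohomology. As $R$ is regular, $C$ is perfect.

Specializing $C_\sigma$ at $x\in\ZZ^k$ gives $\CC[[A_\sigma]]\otimes_{\CC[A_\sigma]}C^*(Z^\sigma,\CC)$, where the double brackets denote completion along the augmentation ideal. The natural map from $C^*(Z^\sigma,\CC)$ to this complex is a quasi-isomorphism, again by flatness and unipotence. Thus the fiber of $C$ at $x$ computes $H^*(Z_x,\CC)$. Since $C$ is perfect, there is a Zariski closed set $W\subset\CC^k$ whose integer points are exactly the $x$ with $b_j(Z_x)\ge b$.

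Finally, the preimage of $\Sigma$ in $\ZZ^k$ lies in $W$ and is stable under translation by $\ker(\ZZ^k\to H^2(B,\mc H))$. Its Zariski closure is therefore stable under the complex span of this kernel. So it is the full preimage in $\CC^k$ of the closure of $\{\xi_\CC:\xi\in\Sigma\}$, and it contains every lift of $\xi'$.
\end{proof}

\subsection{The monodromy argument}
The complex $R\Gamma(B,\mc H)$ is the group cohomology of $\ZZ^2$ with coefficients in the cohomology of an algebraically constructible sheaf on $\PP$. Hence there is a dense Zariski open set $\mc A^\circ\subset\mc A$ over which the groups $H^2(B,\mc H)$ form a local system. Since $\beta$ is primitive and a very general $J$ has Picard rank one, we may also assume that over $\mc A^\circ$ all curves of class $\beta$ are integral.

Let $\Omega$ be the variety of triples $(a,h,c)$, where $a=(a_1,a_2):\CC^2\to\Lambda_\CC$ is linear, $h\in\Lambda_\CC$ and $c\in\CC^2$ are nonzero, and
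$$\beta(a_1,a_2)\ne0,\qquad\beta(a_1,h)=\beta(a_2,h)=0 .$$
By Witt's theorem, $\Omega$ is homogeneous under $\Sp(\Lambda_\CC)\times\GL_2(\CC)\times\SL_2(\CC)$. Here the first factor acts on $a$ and $h$, the second on the source of $a$, and the third on $c$.

At a point of $\mc A^\circ$, we attach a cohomology class to each triple. Since $\ZZ^2$ acts on $\mc C_\PP$ through a finite group of translations,
$$H^*(\mc C,\CC)=H^*(\mc C_\PP,\CC)^{\ZZ^2}\otimes H^*(\RR^2/\ZZ^2,\CC).$$
Define a ring homomorphism $\mu_a^*:H^*(J,\CC)\to H^*(\mc C,\CC)$ by
$$\eta\mapsto\eta|_{\mc C_\PP}+\eta(a_1)\,d\tau_1+\eta(a_2)\,d\tau_2\qquad(\eta\in H^1(J,\CC)).$$
When $(x,\tau)\mapsto x+a(\tau)$ defines a map $\mc C\to J$, this is the pullback along that map.

Regard $h$ as an element of $H^3(J,\CC)$ by Poincar\'e duality. The integral of $\mu_a^*h$ along the fibers of $p$ is $\pm\sum\beta(a_i,h)\,d\tau_i=0$. Moreover, $R^2p_*\CC$ is constant and generated by a global class, so the Leray differential $H^0(B,R^2p_*\CC)\to H^2(B,R^1p_*\CC)$ vanishes. Therefore $\mu_a^*h$ has a well-defined leading term
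$$[\mu_a^*h]\in H^2(B,R^1p_*\CC).$$
For $\eta\in H^1(J,\CC)$ we have $p_*\mu_a^*(\eta\cup h)=\eta(h)\,p_*\mu_a^*[\mathrm{pt}]$. Since $s$ is the Gysin map, this says that
\begin{equation}\label{eq: theta}
s[\mu_a^*h]=\theta(a)\otimes h\in H^2(B,\CC)\otimes\Lambda_\CC,\qquad\theta(a):=\pm p_*\mu_a^*[\mathrm{pt}],
\end{equation}
with a universal sign. Using \eqref{eq: splitting}, we define a polynomial map
$$\Xi:\Omega\to H^2(B,\mc H)\otimes\CC,\qquad \Xi(a,h,c):=\bigl([\mu_a^*h]_{\mc V},\ \theta(a)\otimes c\bigr).$$

\begin{definition}
At a point of $\mc A^\circ$, a class $\xi\in H^2(B,\mc H)$ is \emph{of Kodaira type} if $\xi_\CC\in\Xi(\Omega)$. At any other point of $\mc A$, it is of Kodaira type if it has an extension as in Lemma \ref{lem: deform} that is of Kodaira type at some point of $\mc A^\circ$.
\end{definition}

\begin{theorem}\label{thm: constant}
For $\xi$ of Kodaira type, the Betti numbers of $Z(\gamma)_\xi$ depend only on $\gamma$, and not on $\xi$ or on the point of $\mc A$.
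\end{theorem}

\begin{proof}
By Lemma \ref{lem: deform} we may work over $\mc A^\circ$, where parallel transport preserves the Betti numbers of $Z_\xi$. The map $\Xi$ is compatible with parallel transport, so the latter also preserves being of Kodaira type. It is thus enough to compare two classes $\xi,\xi'$ of Kodaira type at one point of $\mc A^\circ$. Write $\xi_\CC=\Xi(a,h,c)$. Three operations produce new integral classes from $\xi$.

First, $\pi_1(\mc A^\circ)$ surjects onto $\Delta$ because $\mc A^\circ$ is Zariski open. Monodromy therefore gives, for each $g\in\Delta$, a class with complexification $\Xi(ga,gh,c)$ and with the same Betti numbers.

Second, let $g'$ be a nonsingular integer $2\times2$ matrix with $g'\equiv1\bmod n$. Since $n$ kills $\Gamma$, the action of $g'$ on the first factor $\RR^2$ defines a finite covering $B\to B$ along which $Z$, $\g$ and $\mc H$ pull back to themselves. The pullback of $\xi$ has complexification $\Xi(ag',h,c)$. The corresponding twist is a finite cover of $Z_\xi$, so its Betti numbers are at least those of $Z_\xi$.

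Third, let $g''\in\SL_2(\ZZ)$ satisfy $g''\equiv1\bmod n$. Its action on the second factor $\RR^2$ defines compatible automorphisms of $Z$, $\g$ and $\mc H$ over $B$. These carry $\xi$ to a class with complexification $\Xi(a,h,g''c)$ and with the same Betti numbers.

By the Borel density theorem, the triples $(g,g',g'')$ are Zariski dense in $\Sp(\Lambda_\CC)\times\GL_2(\CC)\times\SL_2(\CC)$. Composing the three operations thus gives a set $\Sigma$ of integral classes whose complexifications are dense in $\Xi(\Omega)$. Proposition \ref{prop: semicontinuity} yields $b_j(Z_{\xi'})\ge b_j(Z_\xi)$ for all $j$. Exchanging $\xi$ and $\xi'$ gives equality.
\end{proof}

\section{The spectral correspondence}\label{sec: spectral}
We now show that $M$ is a twist of Kodaira type. From here on $J:=E\times\hF$, with projection $q:J\to E$. An integral curve in $J$ is \emph{horizontal} if it is not a fiber of $q$.

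\subsection{The relative Fourier--Mukai transform}
Let $g_{ij}:U_{ij}\to F$ be transition functions for $S\to E$. Pulling back the Poincar\'e bundle along $g_{ij}\times\mathrm{id}$ gives line bundles on $U_{ij}\times\hF$, and these define an $\OO^*$-gerbe $\alpha$ on $J$. Up to sign, its topological class is the Chern class of $S$ in $H^2(E)\otimes H_1(F)=H^2(E)\otimes H^1(\hF)$. So this class is Poincar\'e dual to a nonzero element $h\in H_1(\hF,\ZZ)\subset\Lambda$. The transition line bundles have degree zero on fibers, so an $\alpha$-twisted sheaf supported on fibers has a well-defined Euler characteristic. Every curve $C\subset J$ carries twisted line bundles, since $H^2(C,\OO_C^*)=0$.

The fiberwise Fourier--Mukai transforms over the $U_i$ glue to an equivalence $\Phi:D^b(S)\to D^b(J,\alpha)$ that is compatible with base change \cite{BenBassat}. Let $\Psi$ be its inverse. We normalize the shift so that $\Psi$ takes the structure sheaf of a point to a degree zero line bundle on a fiber. Then $\Phi$ of a sheaf has cohomology in degrees $-1,0$, and $\Psi$ of a sheaf has cohomology in degrees $0,1$. If $T$ is a stable sheaf on a fiber of $q$ (we include points), then $\Psi T$ is a sheaf when $\chi(T)>0$, and $\Psi T[1]$ is a sheaf when $\chi(T)\le0$.

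Call a twisted or untwisted sheaf of dimension at most one on $J$ \emph{admissible} if its subsheaves supported on fibers have $\chi\le0$ and its nonzero quotients supported on fibers have $\chi>0$. The next lemma is the analogue of a standard result on projective elliptic surfaces \cite{Bridgeland,Yoshioka}.

\begin{lemma}\label{lem: FM}
The functor $\Phi$ identifies torsion-free sheaves on $S$ with admissible twisted sheaves on $J$.
\end{lemma}

\begin{proof}
The class of a fiber of $\pi$ is torsion, so every sheaf on $S$ has fiber degree zero. Let $V$ be torsion-free and put $A:=H^{-1}(\Phi V)$. Applying $\Psi$ to the truncation triangle of $\Phi V$ shows that $W:=\Psi A[1]$ is a subsheaf of $V$. The rank of $A$ is the fiber degree of $W$, which is zero. So $A$ is finite over $E$ away from finitely many fibers, and there $\Psi A$ lies in degree $0$. Hence $W$ is torsion, and $W=0$. Thus $G:=\Phi V$ is a sheaf of rank zero. For $T$ stable on a fiber, $\Hom(T,G)=\Hom(\Psi T,V)$ vanishes when $\chi(T)>0$, and $\Hom(G,T)=\Hom(V,\Psi T)$ vanishes when $\chi(T)\le0$. So $G$ is admissible.

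Conversely, let $G$ be admissible. If $H^1(\Psi G)\ne0$, there is a nonzero map $\Psi G\to\OO_x[-1]$ for some $x\in S$. This gives a nonzero map from $G$ to a degree zero line bundle on a fiber, which is impossible. So $V:=\Psi G$ is a sheaf, and it is locally free away from finitely many fibers. If it has torsion, it contains a stable sheaf $W$ on a fiber. Then $\Phi W$ is either $T$ with $\chi(T)>0$ or $T[1]$, for a stable sheaf $T$ on a fiber. Neither has a nonzero map to $G$.
\end{proof}

Restricting $\delta$ to the fibers of $\pi$ gives a map $E\to\hF$, with linear part $\varphi$. Under the identification $H^2(S,\ZZ)/\mathrm{torsion}=\Hom(H_1(E,\ZZ),H_1(\hF,\ZZ))$, the class $c_1(\delta)$ is $\varphi$, and $c_1(\delta)^2=-2\deg\varphi$. The torsion of $H^2(S,\ZZ)$ is generated by the class of a fiber.

We describe a N\'eron--Severi class on $J$ by a triple $(r,\varphi,w)$. Here $r$ and $w$ are its degrees on $\hF$ and on $E_0:=E\times0$, and $\varphi$ is its component in $\Hom(E,\hF)$. Its square is $2(rw-\deg\varphi)$. When $r>0$, it is effective exactly when this square is nonnegative.

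\begin{lemma}\label{lem: class}
Let $V$ be torsion-free with invariants $(r,\delta,c_2)$, and let $\beta$ be the class of the support of $\Phi V$. Then $\beta=(r,\varphi,-\mathrm{ch}_2V)$, up to the sign of $\varphi$, and $\beta^2=2n$. The invariants are stably irreducible if and only if $\beta$ is not a sum of two effective classes of positive degree on $\hF$.
\end{lemma}

\begin{proof}
The support meets a general fiber in $r$ points, whose sum is, up to sign, the determinant of the restriction of $V$ to the corresponding fiber of $\pi$. The derived restriction of $\Phi V$ to $E_0$ is $R\pi_*V[1]$, so $\beta\cdot E_0=-\chi(V)=-\mathrm{ch}_2V$. Thus $\beta^2=c_1(\delta)^2-2r\,\mathrm{ch}_2V=2n$.

By Lemma \ref{lem: FM}, a saturated subsheaf of intermediate rank gives a decomposition of $\beta$. For the converse, note that every effective class of positive degree on $\hF$ comes from a torsion-free sheaf. Indeed, choose a curve in this class containing $k$ fibers, take the direct sum of the transforms of twisted line bundles on its horizontal components (repeated according to multiplicity), and pass to a subsheaf of colength $k$. A decomposition of $\beta$ therefore gives a sheaf $V_1\oplus V_2$ with the same rank and rational Chern classes as $V$. Twisting one of the line bundles by a smooth point changes the determinant by a fiber, so we can match $c_1$ integrally. Tensoring by an element of the divisible group $\Pic^0(S)$ then makes the determinant equal to $\delta$.
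\end{proof}

\begin{remark}\label{rmk: coprime}
Suppose that the invariants are stably irreducible and $\beta=(er_0,e\varphi_0,w)$ with $e>1$. Then $e$ divides $n$. The class $\beta_1:=(r_0,\varphi_0,\lceil\deg\varphi_0/r_0\rceil)$ has $\beta_1^2=2x$ with $0\le x<r_0$, and $(\beta-\beta_1)^2=2(e-1)(n/e-x)$. By Lemma \ref{lem: class} the last number is negative, so $1\le n/e\le r_0-2$. Hence $r$ is composite and $r\ge n+4$.
\end{remark}

\subsection{The Prym torsor}
Assume from now on that $(r,\delta,c_2)$ is stably irreducible. By Lemma \ref{lem: class}, each curve of class $\beta$ is the sum of one horizontal curve and some fibers. In particular $\beta$ is a primitive polarization, and \S\ref{sec: twists} applies to $(J,\beta)$. If $G$ has support of class $\beta$ and $G'\subset G$, then either $G'$ or $G/G'$ is supported on fibers. It follows that $Y$ consists exactly of the admissible untwisted sheaves of class $\beta$ with $\chi=1$.

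Put $\widehat E:=q^*\Pic^0(E)\subset\hJ$. Choose bases of $H_1(\widehat E,\ZZ)\subset\Lambda^\vee$ and $H_1(\hF,\ZZ)\subset\Lambda$. Let $m:\ZZ^2\oplus\ZZ^2\to\Lambda^\vee\oplus\Lambda$ be the resulting inclusion, and let $\gamma:\ZZ^4\to\Gamma$ be its reduction. By \eqref{eq: Gamma}, and since $\beta$ has degree $r$ on $\hF$,
\begin{equation}\label{eq: coker}
\coker\gamma=H^1(\hF,\ZZ)/(r,n)\cong(\ZZ/\gcd(r,n))^2 .
\end{equation}

The map $(G,\tau)\mapsto v^{-1}m(\tau)\cdot G$ identifies $Z=Z(\gamma)$ with the preimage under $\alb$ of a coset of $\widehat E\times\hF$. We can choose this coset freely, because $J\times\hJ$ permutes the fibers of $\alb$ transitively. We choose it so that $B$ is the space of curves of class $\beta$ whose fiberwise sum $E\to\hF$ is the one prescribed by $\delta$. Then, for a fixed line bundle $L_0$ of degree one on $E$,
$$Z=\{G\in Y:\ \text{the support of $G$ lies in $B$, and }\det Rq_*G\cong L_0\}.$$
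For $C\in B$ and $L\in\Pic(C)$, put $\Nm L:=\det Rq_*L\otimes(\det Rq_*\OO_C)^{-1}$. Let $\Prym(C)$ be the group of line bundles with trivial norm and with degree zero on every component of $C$. Under our identification, $\g_C$ is the Lie algebra of $\Prym(C)$, and $\g_C/\mc H_C$ is the identity component of this group, acting by tensor product.

For a twisted line bundle $\mc L$ on a curve $C\subset J$, we define a norm with values in $\Pic(S)$:
$$\nu(\mc L):=\det\Psi\mc L\otimes\pi^*(\det Rq_*\OO_C)^{-1}.$$
If $G$ is a sheaf on $C$ with support cycle $[C]$, then $[G]-[\OO_C]$ is a combination of classes of points in the Grothendieck group of $C$. Since $\det\Psi\OO_y=\pi^*\OO_E(q(y))$, we get
\begin{equation}\label{eq: det}
\det\Psi(G\otimes\mc L)=\nu(\mc L)\otimes\pi^*\det Rq_*G .
\end{equation}
In particular $\nu(\mc L\otimes L)=\nu(\mc L)\otimes\pi^*\Nm L$, and $\nu$ is multiplicative over the components of $C$, counted with multiplicity. A fiber on which $\mc L$ has degree zero contributes trivially. For $C\in B$, let $\mc T_C$ be the set of isomorphism classes of twisted line bundles $\mc L$ on $C$ that have degree zero on every fiber contained in $C$ and satisfy $\nu(\mc L)=\delta\otimes\pi^*L_0^{-1}$.

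\begin{prop}\label{prop: twist}
The sets $\mc T_C$ form a torsor $\mc T$ over $B$ under the groups $\Prym(C)$, and it has local holomorphic sections. The space $M$ is homeomorphic to the twist of $Z\to B$ by $\mc T$.
\end{prop}

\begin{proof}
By the exponential sequence, $R^2p_*\OO^*=0$ and $R^1p_*\OO^*\to R^2p_*\ZZ$ is surjective. So near a given $C$ there is a twisted line bundle $\mc L$ on the universal curve that has degree zero on the fibers contained in $C$. By continuity, it has degree zero on the fibers contained in nearby curves. By the choice of $B$, the line bundles $\nu(\mc L)$ and $\delta$ agree on the fibers of $\pi$, so they differ by a line bundle pulled back from $E$. We correct the degree of this difference by twisting $\mc L$ with a local section of $p$ through a general point of the horizontal component. We then correct the rest by a local family of line bundles in $\widehat E$, on which $\Nm$ is multiplication by $r$. This gives a local section of $\mc T$. Since $\pi^*:\Pic(E)\to\Pic(S)$ is injective, $\mc T_C$ is a torsor under $\Prym(C)$.

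Tensoring with $\mc L\in\mc T_C$ or its inverse preserves admissibility. By Lemmas \ref{lem: FM} and \ref{lem: class} and equation \eqref{eq: det}, the map $G\mapsto\Psi(G\otimes\mc L)$ is a bijection from the fiber of $Z$ over $C$ to the set of $V\in M$ such that $\Phi V$ has support $C$. This construction takes flat families to flat families. It therefore defines a continuous bijection from the twist of $Z$, which is compact, to $M$, which is Hausdorff.
\end{proof}

The twists of \S\ref{sec: twists} use only the identity components of the Prym varieties, so we need to reduce the structure group.

\begin{prop}\label{prop: components}
If $r$ and $\delta$ are coprime, then $\mc T$ reduces to a torsor under the identity components of the groups $\Prym(C)$.
\end{prop}

\begin{proof}
Let $\widetilde C$ be the normalization of the horizontal component of $C$, and let $E_C\to E$ be the largest connected \'etale cover through which $\widetilde C\to E$ factors. The map from line bundles of multidegree zero on $C$ to $\Pic^0(\widetilde C)$ is surjective with connected kernel. So is the norm $\Pic^0(\widetilde C)\to\Pic^0(E_C)$. Hence, as in \cite{HP},
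\begin{equation}\label{eq: pi0}
\pi_0(\Prym(C))=\ker\bigl(\Nm:\Pic^0(E_C)\to\Pic^0(E)\bigr).
\end{equation}

We first determine which covers can occur. Suppose that $\widetilde C\to E$ lifts to a connected \'etale cover $\rho:E'\to E$ of degree $k$, with group $D$. Then $k$ divides $r$. The lift defines a curve in $E'\times\hF$. Its fiberwise sum $f':E'\to\hF$ is related to the fiberwise sum $f$ of $C$ by
$$\sum_{d\in D}f'(x+d)=f(\rho(x)).$$
So there are only finitely many possibilities for $f'$, and $\varphi$ maps $H_1(E',\ZZ)$ into $kH_1(\hF,\ZZ)$. By coprimality, the image of $\varphi$ modulo $k$ contains an element of order $k$. As $H_1(E',\ZZ)$ has index $k$, it must be the kernel of $\varphi$ modulo $k$. Thus $E'=:E_k$ is determined by $k$, and $D$ is cyclic. Moreover, the deck transformation represented by $x\in H_1(E,\ZZ)$ changes $f'$ by the constant $\pm\varphi(x)/k\in\hF$. Therefore $D$ acts freely on the set of possible $f'$. Choose one representative in each orbit.

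Let $B_k\subset B$ be the set of curves for which $\widetilde C$ lifts to $E_k$. Let $B_k'$ be the space of effective divisors $C'\subset E_k\times\hF$ whose pushforward lies in $B$ and whose fiberwise sum is one of the chosen representatives. The space $B'_k$ is compact and surjects onto $B_k$, so $B_k$ is closed. Because $D$ acts freely, all $C'\in B_k'$ over a given $C$ have the same horizontal component.

Put $S_k:=S\times_EE_k$. For $C\in B_k$ and $\mc L\in\mc T_C$, choose $C'\in B_k'$ over $C$ and define
$$\nu_k(\mc L):=\nu(\mc L|_{C'})\in\Pic(S_k).$$
This does not depend on $C'$, since fibers contribute trivially. It is continuous on $\mc T|_{B_k}$, because it is continuous after pullback along the proper surjection $B_k'\to B_k$. Applying \eqref{eq: det} to the pushforward of $\OO_{C'}$ shows that $\Nm_{S_k/S}\nu_k(\mc L)=\nu(\mc L)$, which is constant. The norm $\Pic(S_k)\to\Pic(S)$ has discrete fibers, since both groups have dimension two and its composition with pullback is multiplication by $k$. Hence $\nu_k$ is locally constant.

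Now let $K_k:=\ker(\Pic^0(E_k)\to\Pic^0(E))$. Over $B_k$, the norm to $E_k$ gives surjections $\Prym(C)\to K_k$. Let $\mc T_k\to B_k$ be the $K_k$-torsor induced from $\mc T$. The function $\nu_k$ descends to $\mc T_k$ and is injective on its fibers. So $\mc T_k$ is a trivial covering of each connected component of $B_k$.

For each prime $\ell$ we have a chain $B\supset B_\ell\supset B_{\ell^2}\supset\cdots$, with surjections $\mc T_{\ell^{j+1}}\to\mc T_{\ell^j}$ over $B_{\ell^{j+1}}$. Since these coverings are trivial, we can choose compatible continuous sections of them by induction on $j$. By \eqref{eq: pi0}, the sections for all $\ell$ together single out one connected component of each $\mc T_C$. Suppose that a local section of $\mc T$ lies in the chosen component at $C$. Then it does so at all nearby points, because the $B_k$ are closed and the chosen sections are continuous. The chosen components therefore form the required reduction.
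\end{proof}

\begin{corollary}\label{cor: type}
If $r$ and $\delta$ are coprime, then $M$ is homeomorphic to $Z(\gamma)_\xi$ for a class $\xi$ of Kodaira type.
\end{corollary}

\begin{proof}
Let $\xi\in H^1(B,\mc G)=H^2(B,\mc H)$ be the class of the reduced torsor, so that $M\cong Z_\xi$. The evaluation map $\mu:\mc C\to J$ has the form $(x,\tau)\mapsto x+a(\tau)$, where $\phi_\beta a$ is our basis of $H_1(\widehat E,\ZZ)$. The image of $a$ is the $\beta$-orthogonal complement of $H_1(\hF,\QQ)$, and $\beta$ is nondegenerate on it because $r\ne0$. Let $c\in\ZZ^2$ be the coordinate vector of $h\in H_1(\hF,\ZZ)$. Then $(a,h,c)\in\Omega$.

Choose local sections of the reduced torsor on a fine cover $\{U_i\}$ of $B$. They trivialize $\mu^*\alpha$ on the sets $p^{-1}(U_i)$, and they differ by line bundles $\exp u_{ij}$. Trivialize these line bundles topologically. The gerbe $\mu^*\alpha$ is then represented by a cocycle of maps $p^{-1}(U_{ijk})\to\CC^*$. Up to sign and a coboundary, the classes of these maps in $R^1p_*\ZZ$ are $u_{ij}+u_{jk}+u_{ki}$. Thus $\mu^*h$ lifts to an element of $H^3(B,\tau_{\le1}Rp_*\ZZ)$ whose image in $H^2(B,R^1p_*\ZZ)$ agrees with that of $\pm\xi$. Replacing $(h,c)$ by $(-h,-c)$ if necessary, we may take the sign to be positive.

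By proper base change, this element and both identities extend to a neighborhood of $J$ in $\mc A$. At a point of $\mc A^\circ$ in this neighborhood, the image of $\xi_\CC$ in $H^2(B,R^1p_*\CC)$ is therefore $[\mu_a^*h]$. The map $\mc V\oplus\CC^2\to R^1p_*\CC$ is the identity on $\mc V$. It sends $\CC^2$ into $H^1(J,\CC)$, and composing with $s$ gives our embedding of $\CC^2$ in $\Lambda_\CC$. So \eqref{eq: theta} gives $\xi_\CC=\Xi(a,h,c)$.
\end{proof}

\subsection{Back to the Douady space}
By Theorem \ref{thm: constant}, it remains to compute one twist of Kodaira type with the given $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm: intro}]
By Corollary \ref{cor: type}, $M\cong Z(\gamma)_\xi$ with $\xi$ of Kodaira type. Apply the same construction to the invariants $(1,\OO_S,n)$, for which the polarization is $\beta_1=[E_0]+n[\hF]$. This gives a second point of $\mc A$, a homomorphism $\gamma_1:\ZZ^4\to\Gamma$, and a class $\xi_1$ of Kodaira type with $Z(\gamma_1)_{\xi_1}\cong S^{[n]}$. We work at this point for the rest of the proof.

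The multiples of $\xi_1$ also give Douady spaces. Here every $C\in B$ is the sum of $E_0$ and $n$ fibers, and $\Prym(C)$ is connected. The gerbe $\alpha$ is canonically trivial on $E_0$, and $\nu(\mc L)=\pi^*(\mc L|_{E_0})$ for $\mc L\in\mc T_C$. For $N\ge1$, let $S'$ be the Kodaira surface with transition functions $Ng_{ij}$, whose gerbe is $\alpha^N$. Then $\mc L\mapsto\mc L^{\otimes N}$ maps $\mc T$ to the torsor attached to $S'$ and the invariants $(1,\pi^*L_0^{1-N},n)$. Hence
\begin{equation}\label{eq: multiple}
Z(\gamma_1)_{N\xi_1}\cong(S')^{[n]} .
\end{equation}

By \eqref{eq: coker}, the map $\gamma_1$ induces an isomorphism $(\ZZ/n)^4\to\Gamma$. Comparing orders, it takes $0\oplus(\ZZ/n)^2$ onto $K$. So $\gamma=\gamma_1g$ for some nonsingular integer matrix of the form
$$g(x,y)=(g_{11}x,\ g_{21}x+g_{22}y),\qquad x,y\in\ZZ^2 .$$
The map $(G,\tau)\mapsto(G,g\tau)$ is a Galois covering $Z(\gamma)\to Z(\gamma_1)$ with group $D:=\ZZ^4/g\ZZ^4$. By \eqref{eq: coker},
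\begin{equation}\label{eq: D}
D/nD\cong\coker\gamma\cong(\ZZ/\gcd(r,n))^2 .
\end{equation}
The map $(u,y)\mapsto(u,g_{22}y)$ identifies the bundle $\g$ for $\gamma$ with the pullback of the bundle for $\gamma_1$. Under it, the sheaf $\mc H$ for $\gamma$ contains $N$ times the pullback of the sheaf for $\gamma_1$, where $N:=|\det g_{22}|$. Pulling back a cocycle for $\xi_1$ and multiplying it by $N$ therefore gives a $D$-invariant cocycle for $Z(\gamma)$. Let $\xi'$ be its class. By \eqref{eq: multiple}, $Z(\gamma)_{\xi'}$ is a Galois cover of $(S')^{[n]}$ with group $D$, and it is connected by \S\ref{subsec: setup}.

If $\xi_1$ has complexification $\Xi(a,h,c)$ at a nearby point of $\mc A^\circ$, then $\xi'$ has complexification $\Xi(ag_{11},Nh,Ng_{22}^{-1}c)$ there. So $\xi'$ is of Kodaira type. Theorem \ref{thm: constant} and Fact \ref{fact: Douady} now give
$$P(M,t)=P(Z(\gamma)_{\xi'},t)=\sum_{\lambda\vdash n}|D/\gcd(\lambda)D|\,P_\lambda(t).$$
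Since $\gcd(\lambda)$ divides $n$, equation \eqref{eq: D} shows that $|D/\gcd(\lambda)D|=\gcd(r,\gcd(\lambda))^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: intro}]
Part (1) is immediate. Let $k$ divide $n$. If $\gcd(\lambda)\ge k$, then $P_\lambda$ has no terms of degree less than $2(n-n/k)$. It has a term of this degree only for $\lambda=(k^{n/k})$, and the coefficient is then $1$. Taking $k=\ell$ proves (2). If $\gcd(r,n)\ne\gcd(r',n)$, take $k$ to be the least divisor of $n$ with $\gcd(r,k)\ne\gcd(r',k)$. The polynomials for $r$ and $r'$ then differ in degree $2(n-n/k)$. So the polynomial determines $\gcd(r,n)$, and it clearly depends only on this number and $n$.

It remains to realize a given pair $(r,n)$ with $r\ge2$. Choose $w$ with $d:=rw-n>(r-1)n$. Take elliptic curves $E,F$ without complex multiplication and a cyclic isogeny $\varphi:E\to\hF$ of degree $d$, so that $\Hom(E,\hF)=\ZZ\varphi$. Let $S$ be any topologically nontrivial principal $F$-bundle over $E$. The class $\beta=(r,\varphi,w)$ has square $2n$. As in the proof of Lemma \ref{lem: class}, it comes from a torsion-free sheaf, whose rank and determinant are coprime.

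Suppose that $\beta$ is the sum of two effective classes $(r_i,j_i\varphi,w_i)$ with $r_i>0$. Then $j_1+j_2=1$, and
$$\frac{d+n}{r}=w_1+w_2\ge d\Bigl(\frac{j_1^2}{r_1}+\frac{j_2^2}{r_2}\Bigr)\ge\frac d{r-1}.$$
This contradicts $d>(r-1)n$. By Lemma \ref{lem: class}, the invariants are stably irreducible.
\end{proof}

\end{document}
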